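\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ch}{\mathsf P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\RTD}{\mathcal R_{RTD}}
\newcommand{\RS}{\mathcal R_{S}}
\newcommand{\RM}{\mathcal R_{M}}
\newcommand{\RHK}{\mathcal R_{HK}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A larger inner bound for the discrete memoryless cognitive interference channel and the exact worst-case loss of the known ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
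\maketitle

\begin{abstract}
The cognitive interference channel has two transmitter-receiver pairs, and one of its transmitters knows both messages. The largest known single-letter inner bound on its capacity region is the region $\RTD$ of Rini, Tuninetti and Devroye. We enlarge this region by spreading each input symbol over several channel uses, and we show that the gain can be a factor arbitrarily close to two. No inner bound can gain more. More precisely, if a rate pair $(c_1,c_2)$ is achievable, then $\RTD$ contains the fraction $(c_1+c_2)/(c_1+2c_2)$ of it, and this fraction is the best possible for every ratio $c_1/c_2$. It does not improve when $\RTD$ is replaced by its $k$-letter extension, for any fixed $k$. The factor two persists when the primary output is a deterministic function of the primary input, and also under strong interference. The same construction shows that the worst-case factor between capacity and Marton's inner bound for the broadcast channel is exactly $4/3$, and that for the Han--Kobayashi inner bound it is exactly $2$. All proofs are analytic.
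\end{abstract}

\section{Introduction}
\label{sec:intro}

A radio that shares a band with a licensed user can do better if it knows what that user is sending. It can relay the licensed message, and it can precode against the interference that this message causes. The cognitive interference channel, introduced in \cite{DMT}, is the simplest model in which both options are present.

Capacity is known for several classes of this channel. These include ``very weak interference'' \cite{WVA}, ``very strong interference'' \cite{MYK}, and the ``better cognitive decoding'' regime \cite{RTD}, all of which lie in the ``cognitive more capable'' class of \cite{Vaezi}. Capacity is also known when the cognitive output is a deterministic function of the inputs \cite{RTD}, and when the primary output equals the primary input \cite{LMGS}. Each of these results is achieved by some combination of rate splitting, superposition coding and binning. Rini, Tuninetti and Devroye \cite{RTD} combined the three techniques in one region, $\RTD$, and showed that it contains the earlier inner bounds.

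Such regions need not be optimal. Nair, Xia and Yazdanpanah \cite{NXY} showed that the two-letter extension of the Han--Kobayashi region \cite{HK} can exceed the one-letter region. Recently Huang, Liu and Liu \cite{HLL} proved the same for Marton's region \cite{Marton}. They certified by computer a two-letter gain of order $10^{-6}$ nats at a fixed input distribution, and then removed the input constraint. A broadcast channel is a cognitive interference channel whose primary transmitter is silent, so their result also implies that $\RTD$ is not always the capacity region. This is the closest earlier work. It leaves open how much can be lost, and whether a fixed number of letters would recover the loss. We answer both questions.

\subsection{Main contributions}

Section \ref{sec:def} fixes the notation and Section \ref{sec:known} states the results that we use. The remaining sections contain the following.
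\begin{itemize}
\item Section \ref{sec:inner} defines an inner bound $\RS\supseteq\RTD$. Its achievability is immediate; the work lies in comparing the two regions.
\item Section \ref{sec:comparison} gives the main result. Every achievable rate pair forces an explicit quadrilateral into $\RTD$. For every ratio of the two rates there are channels on which $\RTD$, and even its $k$-letter extension, contains essentially nothing else, while $\RS$ is nearly the capacity region. The worst-case factor is exactly $2$.
\item Section \ref{sec:tagged} constructs these channels.
\item Section \ref{sec:semidet} shows that the factor $2$ remains when the primary output is deterministic. Thus the optimality of $\RTD$ for a deterministic cognitive output \cite{RTD} has no counterpart at the other receiver.
\item Section \ref{sec:bc} determines the worst-case factors of Marton's region and of the Han--Kobayashi region. They are $4/3$ and $2$, again for any fixed number of letters.
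\item Section \ref{sec:example} gives an example in which the additive gaps grow linearly in the logarithm of the alphabet size.
\end{itemize}

\section{Channel model, notation and definitions}
\label{sec:def}

A Discrete Memoryless Cognitive InterFerence Channel (DM-CIFC) is a transition law $\Ch=p_{Y_1,Y_2|X_1,X_2}$ on finite alphabets. The messages $W_1$ and $W_2$ are independent and uniform, with rates $R_1$ and $R_2$. The cognitive transmitter sends $X_1^N(W_1,W_2)$, the primary transmitter sends $X_2^N(W_2)$, and receiver $u$ estimates $W_u$ from $Y_u^N$. The capacity region $\Cc$ is the closure of the set of rate pairs for which the average error probability can be made to vanish. We write $X=(X_1,X_2)$. Letting one transmitter choose all of $X$ gives the \emph{associated broadcast channel}, whose capacity region contains $\Cc$.

Logarithms are in base two. Auxiliary Random Variables (RVs) have finite alphabets and are conditionally independent of the outputs given the inputs. All rate regions are taken to be closed.

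For an inner bound $\mathcal R$, the \emph{$k$-letter extension} is $\mathcal R^{(k)}(\Ch)=\frac1k\mathcal R(\Ch^{\otimes k})$, where $\Ch^{\otimes k}$ denotes $k$ independent uses of the channel. The \emph{worst-case factor} is
\[
\Gamma(\mathcal R)=\sup_{\Ch}\ \inf\{\gamma\ge1:\ \Cc(\Ch)\subseteq\gamma\,\mathcal R(\Ch)\}.
\]
For inner bounds on the broadcast or the ordinary interference channel, the supremum and the capacity region refer to that model.

For $c_1,c_2>0$ we define a quadrilateral and a pentagon in $\mathbb R_+^2$:
\begin{align*}
\Qc(c_1,c_2)&=\Big\{(R_1,R_2):\ R_2\le c_2,\ \ \frac{R_1}{c_1}+\frac{R_2}{c_1+c_2}\le1\Big\},\\
\Pc(c_1,c_2)&=\Big\{(R_1,R_2):\ R_1\le c_1,\ \ R_2\le c_2,\ \ R_1+R_2\le c_1+c_2-\frac{c_1c_2}{c_1+c_2}\Big\}.
\end{align*}
The largest $\rho$ for which $\rho\,(c_1,c_2)$ belongs to these sets is, respectively,
\begin{equation}
\frac{c_1+c_2}{c_1+2c_2}\ \ge\ \frac12
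\qquad\text{and}\qquad
1-\frac{c_1c_2}{(c_1+c_2)^2}\ \ge\ \frac34 .
\label{eq:fractions}
\end{equation}

\section{Existing results for the DM-CIFC}
\label{sec:known}

We first restate the inner bound of \cite{RTD}. The equality \eqref{eq:a} has been used to cancel $R'_{1c}$ from the constraints of decoder 2.

\begin{thm}\textbf{The $\RTD$ region} of \cite[Thm.~V.1]{RTD}.
The pair $R_1=R_{1c}+R_{1pb}$, $R_2=R_{2c}+R_{2pa}+R_{2pb}$ is achievable if, for some distribution of $(U_{1c},U_{2c},U_{1pb},U_{2pb},X_1,X_2)$, these five rates and three binning rates $R'_{1c},R'_{1pb},R'_{2pb}$ are nonnegative and satisfy
\begin{subequations}\label{eq:rtd}
\begin{align}
R'_{1c}&=I(U_{1c};X_2|U_{2c}),\label{eq:a}\\
R'_{1c}+R'_{1pb}&\ge I(U_{1c},U_{1pb};X_2|U_{2c}),\label{eq:b}\\
R'_{1pb}+R'_{2pb}&\ge I(U_{1pb};X_2,U_{2pb}|U_{1c},U_{2c}),\label{eq:c}\\
R_{2c}+R_{2pa}+R_{1c}+R_{2pb}+R'_{2pb}&\le I(Y_2;U_{2pb},U_{1c},X_2,U_{2c}),\label{eq:d}\\
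R_{2pa}+R_{1c}+R_{2pb}+R'_{2pb}&\le I(Y_2;U_{2pb},U_{1c},X_2|U_{2c}),\label{eq:e}\\
R_{2pa}+R_{2pb}+R'_{2pb}&\le I(Y_2;U_{2pb},X_2|U_{1c},U_{2c})+I(U_{1c};X_2|U_{2c}),\label{eq:f}\\
R_{1c}+R_{2pb}+R'_{2pb}&\le I(Y_2;U_{2pb},U_{1c}|X_2,U_{2c}),\label{eq:g}\\
R_{2pb}+R'_{2pb}&\le I(Y_2;U_{2pb}|U_{1c},X_2,U_{2c}),\label{eq:h}\\
R_{2c}+R_{1c}+R'_{1c}+R_{1pb}+R'_{1pb}&\le I(Y_1;U_{1pb},U_{1c},U_{2c}),\label{eq:i}\\
R_{1c}+R'_{1c}+R_{1pb}+R'_{1pb}&\le I(Y_1;U_{1pb},U_{1c}|U_{2c}),\label{eq:j}\\
R_{1pb}+R'_{1pb}&\le I(Y_1;U_{1pb}|U_{1c},U_{2c}).\label{eq:k}
\end{align}
\end{subequations}
\end{thm}

We also need two outer bounds.

\begin{thm}\textbf{One auxiliary RV outer bound} of \cite[Thm.~3.2]{WVA}.
If $(c_1,c_2)\in\Cc$, then for some $p_{T,X_1,X_2}$
\begin{equation}
c_1\le I(X_1;Y_1|X_2),\qquad c_2\le I(T,X_2;Y_2),\qquad
c_1+c_2\le I(T,X_2;Y_2)+I(X_1;Y_1|T,X_2).
\label{eq:wu}
\end{equation}
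\end{thm}

\begin{thm}\textbf{K\"orner--Marton outer bound} \cite{Marton}.
If $(c_1,c_2)$ is in the capacity region of a broadcast channel with input $X$, then for some $p_{T,X}$
\begin{equation}
c_1\le I(T;Y_1),\qquad c_2\le I(X;Y_2),\qquad c_1+c_2\le I(T;Y_1)+I(X;Y_2|T).
\label{eq:km}
\end{equation}
The same holds, for a possibly different $p_{T,X}$, with the indices $1$ and $2$ exchanged.
\end{thm}

Through the associated broadcast channel, \eqref{eq:km} applies to every $(c_1,c_2)\in\Cc$.

\section{A new inner bound}
\label{sec:inner}

A \emph{spreading pattern} $\phi$ of length $n$ consists of maps $\phi_{u,\ell}:\Xc_u\to\Xc_u$ for $u\in\{1,2\}$ and $1\le\ell\le n$. It defines a DM-CIFC with the original input alphabets and with vector outputs:
\[
\Ch_\phi(y_1^n,y_2^n|x_1,x_2)=\prod_{\ell=1}^n\Ch\big(y_{1\ell},y_{2\ell}\,\big|\,\phi_{1,\ell}(x_1),\phi_{2,\ell}(x_2)\big).
\]
If all the maps are identities, the pattern is plain repetition.

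\begin{thm}\textbf{The $\RS$ region.}\label{thm:spread}
Let $\RS$ be the closed convex hull of the union of $\frac1n\RTD(\Ch_\phi)$ over all $n\ge1$ and all patterns $\phi$ of length $n$. Then $\RTD\subseteq\RS\subseteq\Cc$.
\end{thm}

\begin{proof}
The identity pattern of length one gives the first inclusion. Given a code for $\Ch_\phi$, let transmitter $u$ replace each letter $x$ by $\phi_{u,1}(x),\dots,\phi_{u,n}(x)$. This is a code for $\Ch$ that is $n$ times longer and has the same error probability. Transmitter 2 still needs only $W_2$. Since $\Cc$ is closed and convex, the second inclusion follows.
\end{proof}

Only one simple choice of auxiliary RVs will be used. Let $X_1$ and $X_2$ be independent, let $U_{1pb}=X_1$, make the other auxiliary RVs constant, and set all rates other than $R_{1pb}$ and $R_{2pa}$ to zero. Then \eqref{eq:rtd}, applied to $\Ch_\phi$, gives
\begin{equation}
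\tfrac1n\big(I(X_1;Y_1^n),\,I(X_2;Y_2^n)\big)\in\RS .
\label{eq:tin}
\end{equation}
This pair is achieved by treating interference as noise on $\Ch_\phi$, so it does not require cognition.

\section{Comparison with existing achievable rate regions}
\label{sec:comparison}

The next two theorems determine how much of an achievable rate pair $\RTD$ can be relied on to deliver.

\begin{thm}\textbf{What $\RTD$ always contains.}\label{thm:guarantee}
For every DM-CIFC and every $(c_1,c_2)\in\Cc$ with $c_1,c_2>0$, we have $\Qc(c_1,c_2)\subseteq\RTD$.
\end{thm}

\begin{thm}\textbf{The guarantee is sharp for every rate ratio.}\label{thm:main}
Let $\kappa>0$, $0<\eta<1$ and $k\ge1$. There are a DM-CIFC and numbers $c_1,c_2>0$ with $c_1/c_2=\kappa$ such that
\[
(1-\eta)(c_1,c_2)\in\RS\subseteq\Cc\subseteq[0,c_1]\times[0,c_2],
\]
whereas
\[
\RTD^{(j)}\subseteq(1+\eta)\,\Qc(c_1,c_2)\qquad\text{for all } 1\le j\le k .
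\]
\end{thm}

\begin{cor}\label{cor:two}
For every $k\ge1$, $\Gamma(\RTD^{(k)})=2$. For every $\gamma<2$ there is a channel on which $\RS\not\subseteq\gamma\,\RTD^{(k)}$.
\end{cor}

\begin{proof}
Theorem \ref{thm:guarantee}, applied to $\Ch^{\otimes k}$, and \eqref{eq:fractions} give $\Cc\subseteq2\,\RTD^{(k)}$; points on the axes are covered by \eqref{eq:wu} and \eqref{eq:km} through the two assignments in the proof below. For the channel of Theorem \ref{thm:main}, the inclusion $\RS\subseteq\gamma\,\RTD^{(k)}$ forces
$\gamma\ge\frac{1-\eta}{1+\eta}\cdot\frac{\kappa+2}{\kappa+1}$. Let $\kappa$ and $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guarantee}]
Two choices of RVs and rates can be mixed by appending a time-sharing RV to $U_{2c}$. The terms of \eqref{eq:rtd} that are conditioned on $U_{2c}$ then become weighted averages. The right-hand sides of \eqref{eq:d} and \eqref{eq:i} are at least the weighted averages. Hence $\RTD$ is convex, and a mixture is admissible whenever each constraint holds on average. We mix one assignment that has a surplus in \eqref{eq:i} with one that has a deficit. In both, the RVs not mentioned are constant, the rates not mentioned are zero, and both sides of \eqref{eq:a}--\eqref{eq:c} vanish.

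\emph{Assignment I.} Take $p_{T,X}$ from \eqref{eq:km} and set
\[
U_{2c}=T,\qquad U_{2pb}=X_1,\qquad R_{2pa}=\min\{c_2,I(X;Y_2|T)\},\qquad R_{2c}=c_2-R_{2pa}.
\]
The rate pair is $(0,c_2)$. Constraint \eqref{eq:d} reads $c_2\le I(X;Y_2)$, and \eqref{eq:e} and \eqref{eq:f} read $R_{2pa}\le I(X;Y_2|T)$. The left-hand sides of \eqref{eq:g}, \eqref{eq:h}, \eqref{eq:j} and \eqref{eq:k} are zero. The first and third inequalities of \eqref{eq:km} give $R_{2c}+c_1\le I(T;Y_1)$. So all constraints hold, and \eqref{eq:i} holds with a surplus of at least $c_1$.

\emph{Assignment II.} Take $p_{T,X_1,X_2}$ from \eqref{eq:wu} and let $s=[c_1-I(X_1;Y_1|T,X_2)]^+$. The last two inequalities of \eqref{eq:wu} give
\begin{equation}
c_2+s\le I(T,X_2;Y_2).
\label{eq:s}
\end{equation}
We may assume that $s\le I(T;Y_2|X_2)$. Indeed, otherwise \eqref{eq:s} gives $c_2\le I(X_2;Y_2)$, so \eqref{eq:wu} also holds with a constant $T$, and for that choice $s=0$. Set
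\[
U_{2c}=X_2,\qquad U_{1c}=T,\qquad U_{1pb}=X_1,\qquad R_{2c}=c_2,\qquad R_{1c}=s,\qquad R_{1pb}=c_1-s .
\]
The rate pair is $(c_1,c_2)$. Constraint \eqref{eq:d} is \eqref{eq:s}. Constraints \eqref{eq:e} and \eqref{eq:g} read $s\le I(T;Y_2|X_2)$, and the left-hand sides of \eqref{eq:f} and \eqref{eq:h} are zero. Constraint \eqref{eq:j} reads $c_1\le I(X_1;Y_1|X_2)$, and \eqref{eq:k} holds by the choice of $s$. Only \eqref{eq:i} can fail, and it fails by at most $c_2$.

Give Assignment I the weight $\tau=c_2/(c_1+c_2)$. Since $\tau c_1=(1-\tau)c_2$, constraint \eqref{eq:i} holds on average. Therefore $\big(c_1^2/(c_1+c_2),\,c_2\big)\in\RTD$. Assignment II with $R_{2c}$ lowered to zero gives $(c_1,0)\in\RTD$, and Assignment I gives $(0,c_2)\in\RTD$. These three points and the origin are the vertices of $\Qc(c_1,c_2)$.
\end{proof}

To bound $\RTD$ from above we keep only two of its consequences.

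\begin{lem}\label{lem:relax}
If $(R_1,R_2)$ is obtained from \eqref{eq:rtd}, then for some $p_{U,V,X_1,X_2}$
\begin{subequations}\label{eq:relax}
\begin{align}
R_1&\le I(U;Y_1|V)-I(U;X_2|V),\label{eq:relax1}\\
R_1+R_2&\le I(X;Y_1)+I(X;Y_2|V).\label{eq:relax2}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
Let $V=U_{2c}$ and $U=(U_{1c},U_{1pb})$. Subtracting \eqref{eq:b} from \eqref{eq:j} gives \eqref{eq:relax1}. By data processing, \eqref{eq:i} gives $R_{2c}+R_1\le I(X;Y_1)$ and \eqref{eq:e} gives $R_{2pa}+R_{2pb}\le I(X;Y_2|V)$. Their sum is \eqref{eq:relax2}.
\end{proof}

\begin{rem}
In \cite[Rem.~V.2]{RTD} some constraints are dropped when certain rates vanish. This does not affect the lemma. Constraint \eqref{eq:e} is dropped only if $R_{2pa}=R_{2pb}=0$. Constraint \eqref{eq:i} is dropped only if $R_1=0$, and an achievable pair $(0,R_2)$ satisfies \eqref{eq:relax} with $U$ and $V$ constant.
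\end{rem}

\section{The tagged channel}
\label{sec:tagged}

In the channel below, the interference is a single field element, which we call the tag. Receiver 1 observes at most one field element per channel use, so a fresh tag is enough to mask the cognitive input. If the inputs are repeated $d$ times, the tag is paid for only once. We choose the tag so that no single-letter distribution can imitate this saving.

\subsection{Three lemmas}

Let $\FF$ be the field with $q$ elements and let $L=\log q$. Let $d\ge2$, let $\Ac=\FF^{d-1}\times\FF=\FF^d$, and let $\Bc$ be a finite nonempty set. Put
\begin{equation}
D=2+\log(|\Ac||\Bc|),\qquad K=4(D+1)(L+1),\qquad \Delta=4+\log(1+K).
\label{eq:const}
\end{equation}
We will take $\Bc=\FF^{md}$. For fixed $m$ and $d$ we then have $\Delta=O(\log L)$ as $q\to\infty$.

\begin{lem}\textbf{Choice of the tag.}\label{lem:tag}
There is a function $g:\FF^{d-1}\times\Bc\to\FF$ such that the set
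\[
\Ec=\big\{\big((x,g(x,b)),\,b\big):\ x\in\FF^{d-1},\ b\in\Bc\big\}\subseteq\Ac\times\Bc
\]
has the following property. For all distributions $p$ on $\Ac$ and $p'$ on $\Bc$,
\[
\sum_{(a,b)\in\Ec}p(a)\,p'(b)\,w(a,b)\le K,\qquad\text{where}\quad w(a,b)=\min\Big\{q,\frac1{p(a)},\frac1{p'(b)}\Big\}.
\]
\end{lem}

The proof is in Appendix \ref{app:tag}. We fix such a $g$ from now on. For RVs $A$ and $T$, define the \emph{clipped entropy}
\[
H_L(A|T)=\EE\big[\min\{L,\,-\log p(A|T)\}\big].
\]
It approximates the entropy of a random linear measurement. This is a standard universal hashing estimate of the kind used in privacy amplification \cite{BBCM}.

\begin{lem}\textbf{Hashing.}\label{lem:hash}
\begin{enumerate}
\item If $Z$ is a function of $(A,T)$ with values in a set of size $M$, then $H(Z|T)\le1+\EE[\min\{\log M,-\log p(A|T)\}]$.
\item If $A\in\FF^d$, and $\Theta$ is uniform on $\FF^d$ and independent of $(A,T)$, then
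$\big|H(\ip{\Theta}{A}\,|\,\Theta,T)-H_L(A|T)\big|\le1$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:hash}. The third lemma is the central step. It says that auxiliary RVs cannot be informative about both ends of a pair in $\Ec$ unless they are correlated with each other.

\begin{lem}\textbf{The cost of binning.}\label{lem:key}
Let $(A,B)\in\Ec$ with probability one. For any RVs $U_0,U_1,U_2$,
\begin{equation}
H_L(A|U_0)-H_L(A|U_0,U_1)+H_L(B|U_0)-H_L(B|U_0,U_2)\le I(U_1;U_2|U_0)+L+\log(1+K).
\label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
Every term is an average over the values of $U_0$, so we may take $U_0$ constant. Form $w$ from the marginal distributions of $A$ and $B$. The two quantities $\min\{L,-\log p(A)\}$ and $\min\{L,-\log p(B)\}$ are at most $L$, and the smaller of them equals $\log w(A,B)$. Their sum is therefore at most $L+\log w(A,B)$. Hence the left-hand side of \eqref{eq:key} is at most $L+\EE\log G(U_1,U_2,A,B)$, where
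\[
G(u_1,u_2,a,b)=w(a,b)\,\max\{q^{-1},p(a|u_1)\}\,\max\{q^{-1},p(b|u_2)\}.
\]
If either maximum equals $q^{-1}$, then $G\le w/q\le1$. So in all cases
\[
G\le1+w(a,b)\,p(a|u_1)\,p(b|u_2).
\]
We now apply Jensen's inequality, the bound $p(a,b|u_1,u_2)\le1$, and Lemma \ref{lem:tag}:
\begin{align*}
\EE\log G-I(U_1;U_2)
&=\EE\log\frac{G\,p(U_1)\,p(U_2)}{p(U_1,U_2)}\\
&\le\log\sum_{u_1,u_2:\,p(u_1,u_2)>0}p(u_1)p(u_2)\sum_{(a,b)\in\Ec}p(a,b|u_1,u_2)\,G(u_1,u_2,a,b)\\
&\le\log\Big(1+\sum_{(a,b)\in\Ec}w(a,b)\sum_{u_1,u_2}p(u_1)p(a|u_1)\,p(u_2)p(b|u_2)\Big)\\
&=\log\Big(1+\sum_{(a,b)\in\Ec}w(a,b)\,p(a)\,p(b)\Big)\ \le\ \log(1+K).\qedhere
\end{align*}
\end{proof}

\subsection{The channel}

Take $\Bc=\FF^d$ and $\delta_1,\delta_2\in(0,1]$. The inputs are $X_1\in\FF^{d-1}$ and $X_2=B\in\Bc$. Let $A=(X_1,g(X_1,B))$, so that $(A,B)\in\Ec$. In each use the channel draws independent uniform vectors $\Theta_1,\Theta_2\in\FF^d$ and forms
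\begin{equation}
\bar Y_1=(\Theta_1,\ip{\Theta_1}{A}),\qquad \bar Y_2=(\Theta_2,\ip{\Theta_2}{B}).
\label{eq:channel}
\end{equation}
Receiver $u$ observes $Y_u=\bar Y_u$ with probability $\delta_u$, and an erasure otherwise. The erasures are independent of everything else. Since $I(X;Y_u)\le\delta_uL$, both $\Cc$ and the capacity region of the associated broadcast channel lie in $[0,\delta_1L]\times[0,\delta_2L]$.

\subsection{Achievability}

\begin{lem}\label{lem:ach}
The region $\RS$ contains a pair with
\[
R_1\ge\Big(\delta_1\big(1-\tfrac1q\big)-\tfrac1d\Big)L,\qquad R_2\ge\delta_2\big(1-\tfrac1q\big)L .
\]
\end{lem}

\begin{proof}
Use \eqref{eq:tin} with independent uniform inputs, repeated $n=d$ times. Let $N_u$ be the rank of the vectors $\Theta_u$ in the uses not erased at receiver $u$. Before each use this rank is at most $d-1$, so the use raises it with probability at least $\delta_u(1-1/q)$. Thus $\EE N_u\ge d\,\delta_u(1-1/q)$.

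Given $Y_1^d$, the vector $A$ lies in a known affine subspace of dimension $d-N_1$, and $A$ determines $X_1$. Therefore
\[
I(X_1;Y_1^d)\ge(d-1)L-(d-\EE N_1)L=(\EE N_1-1)L .
\]
In the same way $I(X_2;Y_2^d)\ge\EE N_2\,L$. Divide by $d$.
\end{proof}

\subsection{An upper bound on the $k$-letter region}

Consider $k$ uses of the channel with arbitrary inputs and auxiliary RVs. A subscript $i$ denotes the $i$th use. For any auxiliary RVs $U$ and $V$,
\begin{equation}
I(U;Y_u^k|V)\le\delta_u\sum_{i=1}^kI(U;\bar Y_{ui}|V)+k(k-1)\delta_u^2L .
\label{eq:erasure}
\end{equation}
To see this, condition on the set $J$ of unerased uses. A given singleton has probability at most $\delta_u$. A set with $|J|\ge2$ contributes at most $|J|L\le|J|(|J|-1)L$, and $\EE\,|J|(|J|-1)=k(k-1)\delta_u^2$.

\begin{lem}\label{lem:conv}
Let $k\delta_1\le1$, and suppose that $(kR_1,kR_2)$ satisfies \eqref{eq:relax} for $\Ch^{\otimes k}$. Put $h=\frac1k\sum_iH_L(B_i|V)$. Then
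\begin{align}
R_1&\le\delta_1\big[L+\Delta-2-h+(k-1)\delta_1L\big],\label{eq:conv1}\\
\Big(1+\frac{\delta_2}{\delta_1}\Big)R_1+R_2&\le(\delta_1+\delta_2)L+\delta_2\big[\Delta+(k-1)\delta_1L\big].\label{eq:conv2}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem:hash}, $I(U;\bar Y_{1i}|V)\le H_L(A_i|V)-H_L(A_i|U,V)+2$. Lemma \ref{lem:key} with $(U_0,U_1,U_2)=(V,U,B_i)$ then gives
\[
I(U;\bar Y_{1i}|V)-I(U;B_i|V)\le L+\Delta-2-H_L(B_i|V).
\]
Since $k\delta_1\le1$,
\[
I(U;X_2^k|V)\ge\max_iI(U;B_i|V)\ge\delta_1\sum_iI(U;B_i|V).
\]
Substituting these two bounds and \eqref{eq:erasure} into \eqref{eq:relax1} proves \eqref{eq:conv1}.

The channel is memoryless, so by Lemma \ref{lem:hash}
\[
I(X^k;Y_2^k|V)\le\delta_2\sum_iH\big(\ip{\Theta_{2i}}{B_i}\,\big|\,\Theta_{2i},V\big)\le k\delta_2(h+1).
\]
Hence \eqref{eq:relax2} gives $R_1+R_2\le\delta_1L+\delta_2(h+1)$. Adding $\delta_2/\delta_1$ times \eqref{eq:conv1} eliminates $h$ and proves \eqref{eq:conv2}.
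\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta_1$ and $\delta_2$, then $d$, and then $q$, so that
\begin{equation}
\frac{\delta_1}{\delta_2}=\kappa,\qquad k(\delta_1+\delta_2)\le\frac\eta2,\qquad d\ge\frac2{\eta\delta_1},\qquad \frac1q\le\frac\eta2,\qquad\frac\Delta L\le\frac\eta2 .
\label{eq:params}
\end{equation}
Let $c_u=\delta_uL$. Lemma \ref{lem:ach} gives $(1-\eta)(c_1,c_2)\in\RS$, and we noted above that $\Cc\subseteq[0,c_1]\times[0,c_2]$. For $j\le k$, apply Lemmas \ref{lem:relax} and \ref{lem:conv} with $j$ in place of $k$, and divide \eqref{eq:conv2} by $c_1+c_2$. Every pair in $\RTD^{(j)}$ then satisfies
\[
\frac{R_1}{c_1}+\frac{R_2}{c_1+c_2}\le1+\frac\Delta L+(j-1)\delta_1\le1+\eta .
\]
It also satisfies $R_2\le c_2$, because it is achievable.
\end{proof}

\section{The CIFC with a deterministic primary output}
\label{sec:semidet}

The region $\RTD$ is the capacity region when $Y_1$ is a function of the inputs \cite[Thm.~VIII.1]{RTD}. Superposition coding and binning also achieve capacity when $Y_2=X_2$ \cite{LMGS}. If $Y_2$ is only required to be a function of $X_2$, the full factor of two can be lost.

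\begin{thm}\textbf{A factor of two for semi-deterministic channels.}\label{thm:semidet}
Let $0<\eta<1$ and $k\ge1$. Each of the following classes contains a DM-CIFC for which, for some $c_1,c_2>0$,
\[
(1-\eta)(c_1,c_2)\in\RS\qquad\text{and}\qquad
\RTD^{(j)}\subseteq\Big\{\frac{R_1}{c_1}+\frac{R_2}{c_2}\le1+\eta\Big\}\quad\text{for all }1\le j\le k .
\]
\begin{enumerate}
\item $Y_2$ is a function of $X_2$ alone.
\item $Y_2$ is a function of $(X_1,X_2)$, and $Y_1$ is a degraded version of $Y_2$. In particular, the strong interference condition $I(X_1;Y_1|X_2)\le I(X_1;Y_2|X_2)$ holds for all inputs.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Bc=(\FF^m)^d$ and write $B=(B^{(1)},\dots,B^{(d)})$. The inputs are $X_1\in\FF^{d-1}$ and $X_2=(S,B)$, where $S\in\{1,\dots,d\}$ selects a block of $B$. Define $A$ and $Y_1$ as in Section \ref{sec:tagged}, using the tag function for this $\Bc$. Let
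\[
Y_2=B^{(S)}\quad\text{in class 1},\qquad Y_2=(A,B^{(S)})\quad\text{in class 2}.
\]
Put $c_1=\delta_1L$ and $c_2=mL$.

\emph{Achievability.} Use \eqref{eq:tin} with independent uniform inputs and the pattern of length $d$ given by $\phi_{1,\ell}(x_1)=x_1$ and $\phi_{2,\ell}(s,b)=(\ell,b)$. Receiver 2 observes every block of $B$, so $R_2\ge mL$. The vector $A$ is the same in all $d$ uses, so the bound on $R_1$ in Lemma \ref{lem:ach} holds unchanged.

\emph{Upper bound.} Let $j\le k$ and $k\delta_1\le1$. The proof of \eqref{eq:conv1} used only the definition of $Y_1$ and the fact that $B$ is a function of $X_2$. So \eqref{eq:conv1} still holds, with $j$ in place of $k$ and $h=\frac1j\sum_iH_L(B_i|V)$. By the first part of Lemma \ref{lem:hash}, in each use
\begin{align*}
H(B^{(S)}|V)&\le1+\EE\big[\min\{mL,-\log p(S,B|V)\}\big]\\
&\le1+H(S|B,V)+\EE\big[\min\{mL,-\log p(B|V)\}\big]\ \le\ 1+\log d+m\,H_L(B|V).
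\end{align*}
The last step uses $\min\{mL,t\}\le m\min\{L,t\}$ for $t\ge0$. Since $H(A)\le dL$, in both classes \eqref{eq:relax2} gives
\[
R_2\le(d+1)L+1+\log d+mh .
\]
Divide this by $c_2$, divide \eqref{eq:conv1} by $c_1$, and add:
\[
\frac{R_1}{c_1}+\frac{R_2}{c_2}\le1+k\delta_1+\frac{d+1}m+\frac{\Delta+\log d}L .
\]
Choose $\delta_1=\eta/(3k)$, then $d\ge2/(\eta\delta_1)$, and then $m\ge3(d+1)/\eta$. Finally take $q$ so large that $1/q\le\eta/2$ and $(\Delta+\log d)/L\le\eta/3$.
\end{proof}

\section{The broadcast and interference channels}
\label{sec:bc}

\subsection{Marton's region}

For a broadcast channel with private messages, Marton's region $\RM$ \cite{Marton} consists of the nonnegative pairs that satisfy, for some $p_{U_0,U_1,U_2,X}$,
\begin{subequations}\label{eq:marton}
\begin{align}
R_1&\le I(U_0,U_1;Y_1),\qquad R_2\le I(U_0,U_2;Y_2),\label{eq:m1}\\
R_1+R_2&\le\min_{u=1,2}I(U_0;Y_u)+I(U_1;Y_1|U_0)+I(U_2;Y_2|U_0)-I(U_1;U_2|U_0).\label{eq:m2}
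\end{align}
\end{subequations}
When $X_2$ is constant, \eqref{eq:rtd} implies \eqref{eq:marton} with $U_0=(U_{1c},U_{2c})$, $U_1=U_{1pb}$ and $U_2=U_{2pb}$.

\begin{thm}\textbf{The worst case of Marton's region.}\label{thm:marton}
\begin{enumerate}
\item If $c_1,c_2>0$ and $(c_1,c_2)$ is in the capacity region of a broadcast channel, then $\Pc(c_1,c_2)\subseteq\RM$.
\item Let $\kappa>0$, $0<\eta<1$ and $k\ge1$. There are a broadcast channel and numbers $c_1,c_2>0$ with $c_1/c_2=\kappa$ such that $(1-\eta)(c_1,c_2)$ is achievable, whereas $\RM^{(j)}\subseteq(1+\eta)\Pc(c_1,c_2)$ for all $1\le j\le k$.
\end{enumerate}
Consequently $\Gamma(\RM^{(k)})=4/3$ for every $k\ge1$.
\end{thm}

\begin{proof}
\emph{Part 1.} We use randomized time division \cite{HP}. Let $\tau=c_2/(c_1+c_2)$. With probability $\tau$ set $Q=1$, draw $(T,X)$ as in \eqref{eq:km}, and let $U_2=X$ and $U_1$ be constant. Otherwise set $Q=2$, draw $(T,X)$ as in \eqref{eq:km} with the indices exchanged, and let $U_1=X$ and $U_2$ be constant. Put $U_0=(Q,T)$, so that $I(U_1;U_2|U_0)=0$. Conditioning on $Q$ can only lower the remaining expressions in \eqref{eq:marton}. This gives $I(U_0,U_u;Y_u)\ge c_u$ for $u=1,2$, and
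\begin{align*}
I(U_0,U_1;Y_1)+I(U_2;Y_2|U_0)&\ge\tau(c_1+c_2)+(1-\tau)c_1,\\
I(U_0,U_2;Y_2)+I(U_1;Y_1|U_0)&\ge\tau c_2+(1-\tau)(c_1+c_2).
\end{align*}
Both right-hand sides equal $c_1+c_2-c_1c_2/(c_1+c_2)$.

\emph{Part 2.} Take the broadcast channel associated with the tagged channel, with the parameters \eqref{eq:params} and $c_u=\delta_uL$. The pair $(1-\eta)(c_1,c_2)$ is achievable by Lemma \ref{lem:ach}, and every achievable pair has $R_u\le c_u$. It remains to bound the sum rate. We do so for $k$ letters; the same argument applies to every $j\le k$. Put
\[
\lambda=\frac{\delta_1}{\delta_1+\delta_2},\qquad
\mu=(1-\lambda)\delta_1=\lambda\delta_2=\frac{\delta_1\delta_2}{\delta_1+\delta_2}.
\]
As in \cite{GGNY}, we bound the minimum in \eqref{eq:m2} by a weighted average. Every pair in $\RM^{(k)}$ then satisfies
\begin{align*}
k(R_1+R_2)\le{}&\lambda I(U_0,U_1;Y_1^k)+(1-\lambda)I(U_0,U_2;Y_2^k)\\
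&+(1-\lambda)I(U_1;Y_1^k|U_0)+\lambda I(U_2;Y_2^k|U_0)-I(U_1;U_2|U_0).
\end{align*}
The first line is at most $k(\lambda\delta_1+(1-\lambda)\delta_2)L=k(\delta_1+\delta_2-2\mu)L$. By \eqref{eq:erasure} and $k\mu\le1$, the second line is at most
\[
\mu\sum_{i=1}^k\Big[I(U_1;\bar Y_{1i}|U_0)+I(U_2;\bar Y_{2i}|U_0)-I(U_1;U_2|U_0)\Big]+k(k-1)\mu(\delta_1+\delta_2)L .
\]
By Lemmas \ref{lem:hash} and \ref{lem:key}, each bracket is at most $L+4+\log(1+K)=L+\Delta$. Hence
\begin{equation}
R_1+R_2\le(\delta_1+\delta_2-\mu)L+\mu\big[\Delta+(k-1)(\delta_1+\delta_2)L\big].
\label{eq:martonsum}
\end{equation}
The first term equals $c_1+c_2-c_1c_2/(c_1+c_2)$. By \eqref{eq:params} the second is at most $\eta\mu L$, which is at most $\eta$ times the first.

Finally, Part 1 applied to $\Ch^{\otimes k}$ and \eqref{eq:fractions} give $\Gamma(\RM^{(k)})\le4/3$; points on the axes are achieved by single-user coding. Part 2 with $\kappa=1$ and $\eta\to0$ gives the reverse inequality.
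\end{proof}

\subsection{The Han--Kobayashi region}

Let $\RHK$ be the Han--Kobayashi region \cite{HK} for the interference channel without cognition.

\begin{cor}\label{cor:hk}
For every $k\ge1$, $\Gamma(\RHK^{(k)})=2$. The factor is approached by channels in which $Y_2$ is a function of $X_2$.
\end{cor}

\begin{proof}
The region contains time division between the two single-user capacities, so the factor is at most $2$. In the compact form of \cite{CMGE}, the region is a union over distributions $p_Q\,p_{U_1,X_1|Q}\,p_{U_2,X_2|Q}$, and its constraints include
\[
R_1\le I(X_1;Y_1|U_2,Q),\qquad R_1+R_2\le I(X_1,U_2;Y_1|Q)+I(X_2;Y_2|U_1,U_2,Q).
\]
These imply \eqref{eq:relax} with $U=X_1$ and $V=(U_2,Q)$, for which $I(U;X_2|V)=0$. The upper bound in Theorem \ref{thm:semidet} used only \eqref{eq:relax}, so it holds for $\RHK^{(k)}$. The achievable pair in that theorem came from \eqref{eq:tin}, which does not use cognition.
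\end{proof}

\section{Example}
\label{sec:example}

Erasures are not needed to exceed the one-letter regions. Take the tagged channel with $\delta_1=\delta_2=1$ and $d=3$. By Lemma \ref{lem:ach}, sending each input three times achieves
\[
(R_1,R_2)=\Big(\big(\tfrac23-\tfrac1q\big)L,\ \big(1-\tfrac1q\big)L\Big).
\]
With $k=1$, the bounds \eqref{eq:conv2} and \eqref{eq:martonsum} become
\[
2R_1+R_2\le2L+\Delta\quad\text{on }\RTD,\qquad
R_1+R_2\le\tfrac32L+\tfrac12\Delta\quad\text{on }\RM .
\]
The achievable pair exceeds the first bound by at least $L/3-O(\log L)$ bits, and the second by at least $L/6-O(\log L)$ bits. So neither region is within a constant number of bits of capacity.

For instance, let $q=2^{128}$. Then $D=770$, $K=397836$ and $\Delta<23$. Repetition achieves $2R_1+R_2>298$, while $\RTD$ allows less than $279$. It achieves $R_1+R_2>213$, while Marton's region allows less than $204$.

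\section{Conclusion}

Spreading the inputs enlarges the inner bound of \cite{RTD} by a factor that can approach two, which is the most that any inner bound could gain. For every ratio of the two rates we found exactly what $\RTD$ and Marton's region guarantee, and we showed that no fixed number of letters improves these guarantees.

These results do not characterize the capacity region of the general DM-CIFC. The region $\RS$ involves patterns of unbounded length, and we do not claim that it is always optimal. Our channels have large alphabets, and the tag function is obtained by a probabilistic argument. The worst-case loss for a given alphabet size, and for Gaussian channels, is not settled here.

\appendix

\subsection{Proof of Lemma \ref{lem:tag}}
\label{app:tag}

For $\Ac'\subseteq\Ac$ and $\Bc'\subseteq\Bc$, write $e(\Ac',\Bc')=|\Ec\cap(\Ac'\times\Bc')|$. We first show, by the usual union bound for random graphs, that some $g$ satisfies
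\begin{equation}
e(\Ac',\Bc')\le D(|\Ac'|+|\Bc'|)+\frac{2|\Ac'||\Bc'|}q\qquad\text{for all }\Ac',\Bc' .
\label{eq:sparse}
\end{equation}
Choose the values $g(x,b)$ independently and uniformly in $\FF$. For fixed nonempty sets,
\[
e(\Ac',\Bc')=\sum_{x\in\FF^{d-1}}\sum_{b\in\Bc'}1\{(x,g(x,b))\in\Ac'\}
\]
is a sum of independent indicators with total mean $\nu=|\Ac'||\Bc'|/q$. Hence $\EE\,2^{e(\Ac',\Bc')}\le\exp(\nu)\le2^{2\nu}$. By Markov's inequality, \eqref{eq:sparse} fails for these sets with probability at most $2^{-D(|\Ac'|+|\Bc'|)}$. The probability that it fails for some pair of sets is at most
\[
\sum_{s\ge1}\big(|\Ac|2^{-D}\big)^s\ \sum_{t\ge1}\big(|\Bc|2^{-D}\big)^t\le\Big(\sum_{s\ge1}4^{-s}\Big)^2=\frac19 .
\]
Fix a $g$ for which \eqref{eq:sparse} holds.

Now let $p$ and $p'$ be given, and let $M$ be a power of two with $1\le M\le q$. Put each $a$ in $\Ac'$ with probability $\min\{1,Mp(a)\}$, and each $b$ in $\Bc'$ with probability $\min\{1,Mp'(b)\}$, all independently. Both sets have expected size at most $M$. Taking expectations in \eqref{eq:sparse} gives
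\[
\sum_{(a,b)\in\Ec}\min\{1,Mp(a)\}\,\min\{1,Mp'(b)\}\le2DM+\frac{2M^2}q\le2(D+1)M .
\]
If $M\le w(a,b)<2M$, then $Mp(a)\le1$ and $Mp'(b)\le1$, and
\[
p(a)\,p'(b)\,w(a,b)\le\frac2M\,\big(Mp(a)\big)\big(Mp'(b)\big).
\]
So the pairs of $\Ec$ with $M\le w<2M$ contribute at most $4(D+1)$ to the sum in the lemma. Since $1\le w\le q$, at most $L+1$ values of $M$ cover all pairs. The sum is therefore at most $K$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:hash}}
\label{app:hash}

For each $t$, the function $z\mapsto\frac12p(z|t)+\frac1{2M}$ is a probability distribution. Since $Z$ is a function of $(A,T)$, we have $p(Z|T)\ge p(A|T)$. Gibbs' inequality gives
\[
H(Z|T)\le\EE\Big[-\log\Big(\tfrac12p(Z|T)+\tfrac1{2M}\Big)\Big]\le1+\EE\big[-\log\max\{p(A|T),M^{-1}\}\big].
\]
This proves the first part. Applying it with $M=q$, and with $(\Theta,T)$ in place of $T$, gives the upper bound in the second part.

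For the lower bound, fix $(a,t)$ of positive probability and let
\[
\pi(\theta)=\Pr\big[\ip{\theta}{A}=\ip{\theta}{a}\,\big|\,T=t\big].
\]
For $a'\ne a$, the event $\ip{\Theta}{a'}=\ip{\Theta}{a}$ has probability $1/q$. Hence
\[
\EE\,\pi(\Theta)\le p(a|t)+q^{-1}\le2\max\{p(a|t),q^{-1}\}.
\]
By Jensen's inequality, $\EE[-\log\pi(\Theta)]\ge\min\{L,-\log p(a|t)\}-1$. Averaging over $(a,t)$ gives
$H(\ip{\Theta}{A}\,|\,\Theta,T)\ge H_L(A|T)-1$. \hfill$\square$

\end{document}
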